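\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ind}{index}
\title{The moonshine module is an equivariant Witten genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

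\begin{abstract}
We construct a closed connected spin manifold with rationally trivial first
Pontrjagin class and an action of the Monster whose equivariant Witten genus is
the moonshine module. This realises the second part of Hirzebruch's prize
question, with the dimension $24$ replaced by a large multiple of $24$. More
generally, for every finite group we determine which series of representations
with rational characters are equivariant Witten genera of such manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Anomalies, modular forms and finite symmetries}

Integrating out the fermions of the supersymmetric sigma model with target a spin
manifold $X$ produces a section of a Pfaffian line bundle. Bunke \cite{Bun}
identified this bundle, connection included, with the transgression of
$\frac{\hat p_1}{2}$, and he trivialised it by means of a geometric string
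structure. The curvature of the Pfaffian only involves the Pontrjagin form. So if
$p_1(X)$ vanishes rationally, then a primitive of this form can be used to make
the connection flat. The same condition makes the partition function of the model,
the Witten genus, a modular form \cite{Wit,HBJ}.

With the anomaly understood, one wants to know which partition functions come from
manifolds. Suppose that a finite group $G$ acts on a closed manifold $X$ of
dimension $24k$ and on its spin structure. The normalised equivariant Witten genus
\[
\Phi(X):=q^{-k}\,\ind_G\Big(D\otimes\bigotimes_{m\ge1}S_{q^m}(TX\otimes\C)\Big)
\in RO(G)((q))
\]
is a series of virtual real representations. The outstanding example of a modular
series of representations is the moonshine module
$V^\natural=\bigoplus_m V^\natural_m$ of the Monster $\M$ \cite{CN,FLM,Bor}. Its
graded dimension is $j-744$.

Hirzebruch's prize question \cite[p.~86]{HBJ} asks for a $24$-dimensional spin
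manifold with $p_1=0$ and $\Phi=j-744$, and then for an action of $\M$ on it. The
hope is that the McKay--Thompson series become equivariant indices; see
\cite{Gan,Gant}. Mahowald and Hopkins \cite{MH} found a string manifold with this
genus, and Milivojevi\'c \cite{Mil} gave a simpler construction for the weak form
of the question, in which $p_1$ vanishes rationally. Devalapurkar \cite{Dev}
proposed to look for Monster actions on string manifolds of dimension $24k$.
Recently Gettig \cite[Cor.~4.4]{Get} proved that $\M$ cannot act non-trivially on
a connected solution in dimension $24$. To our knowledge $V^\natural$ has not been
realised as an equivariant Witten genus in any dimension. We show that it can be.

\subsection{Description of the results}

A \emph{spin $G$-manifold} is a smooth manifold with a spin structure and an action
of $G$ on both. We call it \emph{rationally string} if $p_1=0$ in $H^4(X;\Q)$. A
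\emph{modular function} is holomorphic on the upper half plane and meromorphic at
the cusps. We regard $f\in RO(G)((q))$ as a class function $g\mapsto f(g)$.

\begin{theorem}\label{main}
Let $G$ be a finite group, and assume that all coefficients of $f\in RO(G)((q))$
have rational-valued characters. The following are equivalent.
\begin{enumerate}
\item For every $N$ and every $g\in G$ of order $N$, the series $f(g)$ is a modular
function for $\Gamma_0(N^2)$.
\item $f=\Phi(X)$ for a closed rationally string $G$-manifold $X$ of dimension
divisible by $24$.
\item For every sufficiently large $k$ there is such an $X$ which is connected, has
dimension $24k$, and on which $G$ acts faithfully.
\end{enumerate}
\end{theorem}

The moonshine module is defined over $\R$ \cite{FLM}. By \cite{CN,Bor} the
McKay--Thompson series $T_g$ of an element of order $N$ has integer coefficients
and is a modular function for $\Gamma_0(NN')$ for some divisor $N'$ of $N$. Hence
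we get the following consequence.

\begin{kor}\label{monster}
For every sufficiently large $k$ the Monster acts faithfully on a closed connected
rationally string manifold $X$ of dimension $24k$ such that
\[
\Phi(X)=\sum_{m\ge0}V^\natural_m\,q^{m-1}\quad\text{in }RO(\M)((q))\ .
\]
In particular $\Phi(X)(g)=T_g$ for all $g\in\M$.
\end{kor}

The result has two limitations. We give no bound for $k$, since the proof
repeatedly multiplies by manifolds of genus $1$. And the class $\frac{p_1}{2}(X)$
is only shown to be torsion. We do not know whether $X$ can be chosen to have a
string structure.

The difficulty in Theorem \ref{main} is to realise $f$ itself and not just a
multiple. We work at one prime $p$ at a time. In Section \ref{cyc} we show that all
series which are $p$-adically small enough are genera. In Section \ref{app} we show
that $f$ is a $p$-adic limit of genera. Both steps rest on one observation. There
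are actions of $\Z/p$, with $p_1=0$ along the fixed set, whose genus is congruent
to a \emph{negative} power of the Hasse invariant. They remove the conditions at
supersingular elliptic curves which one would otherwise have to check. For odd $p$
a complex quadric has this property. For $p=2$ we build an involution from points
and copies of $\C P^2$.

We use several classical tools: the transversality argument of Wasserman
\cite{Was}, the bordism sequences of Conner and Floyd \cite{CF}, Serre's trace
argument for $p$-adic modular forms \cite{Ser}, the expression of the Tate normal
form by modular units (see \cite{Str}), and induction theory of finite groups.

\section{The ring of equivariant Witten genera}

\subsection{The fixed point formula and modularity}

We write $q=e^{2\pi i\tau}$, $\eta_k=\eta(k\tau)$, $\Delta=\eta^{24}$ and
$\zeta_N=e^{2\pi i/N}$. The Galois automorphism $\sigma_d:\zeta_N\mapsto\zeta_N^d$
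acts on the coefficients of $q$-series. The lower row of $\gamma\in SL_2(\Z)$ is
$(c_\gamma,d_\gamma)$. With $\chi_4(k)=(-1)^{(k-1)/2}$ put
\begin{align*}
\vartheta(y)=\vartheta(y;\tau)&:=q^{1/12}(e^{y/2}-e^{-y/2})
\prod_{m\ge1}(1-q^me^y)(1-q^me^{-y})\\
&=\eta^{-1}\sum_{k\text{ odd}}\chi_4(k)q^{k^2/8}e^{ky/2}\ .
\end{align*}
Then $\vartheta'(0)=\eta^2$. If $N$ is fixed we write
$\vartheta_a:=\vartheta(2\pi ia/N)$.

Let $g\in G$ have order $N$, and let $F$ run over the components of $X^g$. Let
$\pm x_k$ and $\pm y_l$ be the Chern roots of the complexified tangent and normal
bundles of $F$. The element $g$ rotates the normal bundle by angles $2\pi a_l/N$.
We choose the integers $a_l$ such that the half angles $\pi a_l/N$ describe the
action on spinors. Since this action has order dividing $N$, the sum $\sum_la_l$ is
even. For a suitable orientation of $F$ the Lefschetz formula \cite{AS,BT} reads
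\begin{equation}\label{fix}
\Phi(X)(g)=\sum_F\int_F\prod_k\frac{x_k}{\vartheta(x_k)}
\prod_l\frac{1}{\vartheta(y_l+2\pi ia_l/N)}\ .
\end{equation}
As for any series of characters, $\Phi(X)(g^d)=\sigma_d\Phi(X)(g)$ for $d$ prime to
$N$.

Let $M_N$ be the $\Q$-algebra of modular functions $f$ for
$\Gamma_1(N)\cap\Gamma_0(N^2)$ with coefficients in $\Q(\zeta_N)$ such that
\[
f\circ\gamma=\sigma_{d_\gamma}f\qquad\text{for all }\gamma\in\Gamma_0(N^2)\ .
\]
Its elements with rational coefficients are precisely the modular functions for
$\Gamma_0(N^2)$ with rational coefficients.

Elements of $M_N$ which are independent over $\Q$ stay independent over $\C$.
Indeed, a shortest relation with one coefficient equal to $1$ has coefficients in
$\Q(\zeta_N)$. Composing it with $\gamma$ and applying $\sigma_{d_\gamma}^{-1}$
shows that they are rational.

\begin{lem}\label{mod}
If $24\mid\dim X$ and $p_1(X)$ vanishes rationally on $X^g$, then
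$\Phi(X)(g)\in M_N$.
\end{lem}
\begin{proof}
Let $\gamma\in\Gamma_0(N)$ and $(c,d)=(c_\gamma,d_\gamma)$. The transformation laws
of the theta function give, with a twelfth root of unity $\upsilon(\gamma)$,
\begin{multline}\label{trafo}
\vartheta\Big(\frac{y}{c\tau+d}+\frac{2\pi ia}{N};\gamma\tau\Big)\\
=\upsilon(\gamma)(-1)^{ac/N}e^{-\pi ia^2cd/N^2}
\exp\Big(\frac{cy^2}{4\pi i(c\tau+d)}\Big)
\vartheta\Big(y+\frac{2\pi iad}{N};\tau\Big)\ .
\end{multline}
The integral (\ref{fix}) is unchanged if all roots are divided by $c\tau+d$. It
contains $\frac12\dim X$ theta functions, so $\upsilon$ cancels. The Gaussian
factors cancel because $\sum x_k^2+\sum y_l^2=p_1(X)|_F=0$. If $N^2\mid c$, the
other roots of unity cancel because $\sum a_l$ is even. What remains is (\ref{fix})
with $a_l$ replaced by $a_ld$. Meromorphy at the cusps follows from the same
transformation laws.
\end{proof}

For a prime $p$ let $B_N\subset M_N$ be the subring of functions with $p$-integral
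coefficients. We use two standard facts. The first is the $q$-expansion principle
\cite{DR,KM}, and the second follows from the modularity of $\Delta$.
\begin{itemize}
\item[(Q1)] Let $f$ be a modular function for $\Gamma_1(L)$ with $p$-integral
coefficients in a cyclotomic field. Every $f\circ\gamma$, $\gamma\in SL_2(\Z)$, has
bounded denominators, and it is $p$-integral if $v_p(c_\gamma)\ge v_p(L)$. If all
$f\circ\gamma$ are $p$-integral, then $f$ is integral over $\Zp[j]$.
\item[(Q2)] Let $v=v_p(c_\gamma)$ and $x_+=\max(x,0)$. Then
$(\eta_{p^i}/\eta)^{24}\circ\gamma$ is $p^{-12(i-v)_+}$ times a series which,
together with its inverse, has algebraic integer coefficients.
\end{itemize}
In particular, if $p\nmid N$, then $B_N$ is the integral closure of $\Zp[j]$ in
$M_N$.

\subsection{Removing the first Pontrjagin class}

Let $\Omega^G$ be the bordism ring of closed spin $G$-manifolds. The genus only
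depends on the class in $\Omega^G\otimes\Q$.

\begin{lem}\label{divide}
If a positive multiple of $x\in\Omega^G$ has a rationally string representative,
then so does $x$.
\end{lem}
\begin{proof}
Let $B$ be the $G$-space which classifies equivariant spin bundles. Let $B'$ be the
homotopy fibre of $p_1:B\to K(\Q,4)$, where $G$ acts trivially on the target. Since
$H^4(X/G;\Q)$ injects into $H^4(X;\Q)$, a spin $G$-manifold admits a
$B'$-structure if and only if it is rationally string. Let $\Omega'^G$ be the
bordism group of $B'$-manifolds. The cokernel of $\Omega'^G\to\Omega^G$ embeds into
the relative bordism group of spin $G$-manifolds with a $B'$-structure on the
boundary. We show that the relative groups are $\Q$-vector spaces.

We filter by families of isotropy groups \cite{CF}. Consider two families which
differ by the conjugacy class of $K$, and let $W$ be the Weyl group of $K$. Passage
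to the normal bundle of the $K$-fixed set identifies the corresponding subquotient
theories with sums of ordinary bordism theories. Their tangential structures are
given by the components of $(B^K)_{hW}$ and $(B'^K)_{hW}$. The map between these
spaces has fibre $K(\Q,3)$, whose reduced homology is uniquely divisible. So the
relative Thom spectra have uniquely divisible homology, and hence uniquely
divisible homotopy. The five lemma finishes the proof.
\end{proof}

\begin{lem}\label{support}
Let $A\subset G$ be a normal subgroup. Let $X$ be a closed rationally string
$G$-manifold which is spin null-bordant over every subgroup not containing $A$. Let
$Y$ be a closed spin $G$-manifold such that $p_1(Y)$ vanishes rationally on $Y^A$.
Then $X\times Y$ is $G$-bordant to a rationally string $G$-manifold.
\end{lem}
\begin{proof}
Let $\cF$ be the family of subgroups not containing $A$. Let $e$ be the idempotent
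of the rational Burnside ring with marks $1$ on $\cF$ and $0$ elsewhere. It is a
combination of orbits $G/K$ with $K\in\cF$, so $e[X]=0$ rationally. The Burnside
ring acts on the rationalised subquotient for $K$ in the previous proof through the
mark at $K$. Hence $1-e$ annihilates the rational bordism groups, for $B$ and for
$B'$, of manifolds with isotropy in $\cF$.

A closed tubular neighbourhood $Y_0$ of $Y^A$ has a $B'$-structure, and
$\partial Y_0$ has isotropy in $\cF$. So for some $k>0$ the manifold
$k(1-e)\,\partial Y_0$ bounds a $B'$-manifold with isotropy in $\cF$. Gluing this
to $k(1-e)Y_0$ gives a closed rationally string manifold $Y'$. The class
$k(1-e)[Y]-[Y']$ has a representative with isotropy in $\cF$. Since
$[X]=(1-e)[X]$, we get $k[X\times Y]=[X\times Y']$ rationally. Now apply Lemma
\ref{divide}.
\end{proof}

\subsection{A unit, and operations on genera}

Let $\beta_1,\beta_2,\dots$ be indeterminates, and put
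\begin{equation}\label{phi}
Q(t):=1+\sum_k\beta_k(t+t^{-1}-2)^k\ ,\qquad
\phi(y):=\frac{e^{y/2}-e^{-y/2}}{Q(e^y)}\ .
\end{equation}
The coefficients of the $\phi$-genus $\int_X\prod x_k/\phi(x_k)\in\Q[[\beta]]$ are
the Dirac indices twisted by a $\Z$-basis of the polynomials in the $KO$-Pontrjagin
classes. The specialisation $\phi=\vartheta/\eta^2$ gives the Witten genus
$\eta^{\dim X}\Phi(X)$.

\begin{lem}\label{unit}
There is a closed connected rationally string $24$-manifold $M_0$ with
$\Phi(M_0)=1$ and a nowhere vanishing vector field.
\end{lem}
\begin{proof}
Let $X_8$ and $X_{12}$ be almost parallelisable manifolds of dimensions $8$ and
$12$ with $\hat A$-genera $1$ and $2$. Their Witten genera are $E_4$ and $2E_6$,
and their signatures are $-2^5\cdot7$ and $-2^8\cdot31$. Write
$tQ'/Q=\sum_{m\ge1}\gamma_m(t^m-t^{-m})$ with $\gamma_m\in\Z[[\beta]]$. Only the
top Pontrjagin classes are non-zero, so the $\phi$-genera are
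\[
1+240\sum m^3\gamma_m\qquad\text{and}\qquad2\Big(1-504\sum m^5\gamma_m\Big)\ .
\]
Since $m^3\equiv m^5\bmod12$, the class $(X_8^3-\frac14X_{12}^2)/1728$ has integral
$\phi$-genus. By Stong's theorem \cite{Sto}, a rational spin bordism class of
dimension $8k$ with this property comes from a spin manifold. By Lemma \ref{divide}
we can take this manifold to be rationally string, and we can make it connected.
Its Witten genus is $\Delta$. Its signature, and hence its Euler characteristic, is
even. Connected sums with $S^{12}\times S^{12}$ or $S^{11}\times S^{13}$ make the
Euler characteristic zero.
\end{proof}

Let $\cW(G)\subset RO(G)((q))$ be the set of genera of closed rationally string
$G$-manifolds of dimension divisible by $24$. Dimensions can be adjusted by
products with $M_0$, so $\cW(G)$ is a ring. It contains $j=\Phi(X_8^3)$ and the
permutation characters. These rings are preserved by induction and by pull-back
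along homomorphisms.

They are also preserved by the norm $\Nm_H^GX:=\mathrm{Map}_H(G,X)$. Since
$8\mid\dim X$, the graded permutation of spinors lifts the permutations of the
factors to the spin structure. Suppose that the cycles of $g$ on $G/H$ have lengths
$d_i$ and return elements $g_i\in H$. The supertrace of a cyclic permutation on a
tensor power gives
\begin{equation}\label{norm}
\Phi(\Nm_H^GX)(g)=\prod_i\Phi(X)(g_i)(d_i\tau)\ .
\end{equation}
In particular $U_k:=\Nm_1^G(M_0^k)$ is a connected rationally string $G$-manifold
with a faithful action and $\Phi(U_k)=1$. Its tangent bundle contains the trivial
bundle with fibre $\R[G]^k$.

\subsection{Euler classes}

\begin{lem}\label{euler}
Let $E$ be a real $G$-vector bundle over a closed $G$-manifold $X$. Assume that
$TX-E$ has an equivariant spin structure and rank divisible by $8$. For large $k$
the pull-back of $E$ to $X\times U_k$ has an equivariant section which is
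transverse to zero. Its zero set $X'$ is a spin $G$-manifold with the following
properties.
\begin{enumerate}
\item Rationally, $p_1(X')$ is the pull-back of $p_1(TX)-p_1(E)$.
\item Let $g$ act complex linearly on $X$ and $E$, with roots $e_m$ and angles
$2\pi b_m/N$ on $E|_F$. Then $\Phi(X')(g)$ is given by (\ref{fix}) with the
additional factor $\prod_m\vartheta(e_m+2\pi ib_m/N)$ in the integrand.
\item If $E$ has a nowhere vanishing $K$-invariant section, then $X'$ is spin
null-bordant over $K$.
\end{enumerate}
\end{lem}
\begin{proof}
For large $k$ there is an equivariant injection $\alpha:E\to T(X\times U_k)$. We
follow \cite{Was}. Choose an invariant metric on $E$, and let $E'_x$ be the
orthogonal complement of $E_x^{G_x}$. Call an equivariant section $s$ good at $x$
if either $s(x)\ne0$, or the derivative $ds_x$ is surjective and
$\langle ds_x(\alpha e),e\rangle>0$ for all $0\ne e\in E'_x$. By the slice theorem
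this is an open condition on $x$.

We argue by induction over the orbit type strata, beginning with the largest
isotropy groups. Assume that $s$ is good near the strata already treated. On the
next stratum $S$ it is a section of the fixed subbundle, which descends to the
manifold $S/G$. We make it transverse there by a perturbation away from the earlier
strata. Then we add a large multiple of a left inverse of $\alpha$, cut off near
the earlier strata, to the normal derivative of $s$ along $S$. This does not change
$s|_S$, and it makes $s$ good along $S$.

The same argument works on $X\times U_k\times[0,1]$ relative to good sections on
the boundary, and this gives the third assertion. The first follows from
$TX'=TX+TU_k-E$. The second follows from (\ref{fix}) and $\Phi(U_k)=1$, because
$X'^g$ is the transverse zero set of a section of $E^g$.
\end{proof}

We write $\Phi(X,E)$ for $\Phi(X')$.

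\section{Cyclic groups}\label{cyc}

Let $C_N$ be cyclic of order $N$ with generator $c$. Let $\cA_N$ be the ring of all
values $\Phi(X)(c)$, where $X$ is a closed spin $C_N$-manifold of dimension
divisible by $24$ such that $p_1(X)$ vanishes rationally \emph{on the fixed set}
$X^c$. We have $\cA_N\subset M_N$ by Lemma \ref{mod}, and $\cA_{N'}\subset\cA_N$
for $N'\mid N$.

\begin{lem}\label{top}
For $a\in\cA_N$ there is an $x\in\cW(C_N)$ with $x(c)=Na$ which vanishes on all
elements of order less than $N$.
\end{lem}
\begin{proof}
Let $\mu$ be the M\"obius function. The virtual $C_N$-set
$\sum_K\mu([C_N:K])\,|K|\,[C_N/K]$ has mark $N$ at $C_N$ and mark $0$ at all proper
subgroups. Apply Lemma \ref{support} with $A=C_N$.
\end{proof}

\subsection{Quadrics and circulants}

We define the eta quotients
\begin{gather*}
z_N:=\Big(\frac{\eta\,\eta_{N^2}^3}{\eta_N^4}\Big)^{24}\quad(N\text{ odd})\ ,\qquad
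z_2:=\frac{\eta^8\eta_4^{16}}{\eta_2^{24}}\ ,\\
y_N:=\Big(\frac{\eta\,\eta_{N^2}}{\eta_N^2}\Big)^{24N}
\Big(\frac{\eta_N^2}{\eta_{N/2}\,\eta_{2N}}\Big)^{48}\quad(N\text{ even})\ .
\end{gather*}

\begin{lem}\label{proj}
For odd $N$ we have $2^{24}z_N\in\cA_N$. For even $N$ we have $N!\,y_N^k\in\cA_N$
for all $k\ge1$.
\end{lem}
\begin{proof}
Let $V=\C[C_N]$. We apply Lemma \ref{euler} to projective spaces. Their fixed sets
will have dimension at most two, so the condition on $p_1$ holds. We use
\[
\prod_{b=0}^{N-1}\vartheta(y+2\pi ib/N)=i^{N-1}\vartheta(Ny;N\tau)\ .
\]

Let $N$ be odd. Take $X=P(V\oplus V)$ and $E=\mathcal O(2)$, with the spin
structure given by the square root $\mathcal O(N-1)$ of $\det(TX-E)$. The fixed set
consists of $N$ projective lines. By the Euler sequence,
\[
\Phi(X,E)(c)=\eta^2\sum_{a=0}^{N-1}\operatorname*{res}_{y=2\pi ia/N}
\frac{\vartheta(2y)\,dy}{\vartheta(Ny;N\tau)^2}
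=\frac{2\eta^2}{N^2\eta_N^4}\sum_{a=0}^{N-1}\vartheta'(4\pi ia/N)\ .
\]
In the series for $\vartheta'$, the sum over $a$ retains the terms with $N\mid k$.
By Jacobi's identity $\eta^3=\frac12\sum\chi_4(k)kq^{k^2/8}$ it equals
$\chi_4(N)N^2\eta_{N^2}^3/\eta$. So the value is
$\pm2\eta\,\eta_{N^2}^3/\eta_N^4$. Now take the $24$th power.

Let $N$ be even and $24\mid m$. Take $X=P(V)^m$ with hyperplane bundles $L_i$,
$i\in\Z/m$, and $E=\bigoplus_iL_i\otimes L_{i+1}^{-1}$. The spin structure is given
by $\bigotimes_iL_i^{N/2}$. The residue of $\eta^2dy/\vartheta(Ny;N\tau)$ at
$2\pi ia/N$ is $(-1)^a\eta^2/(N\eta_N^2)$. Therefore
$\Phi(X,E)(c)=\Tr\mathbf T^m$ for the matrix
\[
\mathbf T_{ab}=(-1)^a\frac{\eta^2}{N\eta_N^2}\,\vartheta_{a-b}\ ,\qquad0\le a,b<N\ .
\]
By Newton's identities $N!\det\mathbf T^{24k}\in\cA_N$. The matrix
$(\vartheta_{a-b})$ has the eigenvectors $(e^{\pi ilb/N})_b$, where $l$ is odd and
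$|l|<N$. The eigenvalues are $\pm N\theta_l/\eta$ with
\begin{align*}
\theta_l&=\sum_{s\in\Z}q^{(l+2Ns)^2/8}\\
&=q^{l^2/8}\prod_{s\ge1}(1-q^{N^2s})\big(1+q^{\frac N2(N(2s-1)+l)}\big)
\big(1+q^{\frac N2(N(2s-1)-l)}\big)\ .
\end{align*}
The numbers $N(2s-1)+l$ run once through the positive odd integers. Hence
$\prod_l\theta_l=\eta_{N^2}^N\eta_N^4/(\eta_{N/2}^2\eta_{2N}^2)$, and
$\det\mathbf T^{24}=y_N$.
\end{proof}

\subsection{An involution}

A \emph{datum} of dimension $d$ is a real vector bundle over a closed manifold,
with total space of dimension $d$, together with a spin structure on the disc
bundle and a lift of the antipodal map to an involution of this spin structure.
Data can be added and multiplied. The \emph{value} of a datum is its contribution
to (\ref{fix}), with $\vartheta$ replaced by the function $\phi$ of (\ref{phi}).
Reversing the lift changes the sign of the value.

A datum \emph{closes} if its sphere bundle vanishes in
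$\Omega^{Spin}_{d-1}(BC_2)$. Equivalently, it is the fixed datum of a closed spin
$C_2$-manifold.

\begin{lem}\label{close}
If a datum of dimension $24$ has its value in $\Z[[\beta]]$, then twice the datum
closes.
\end{lem}
\begin{proof}
The group $\Omega^{Spin}_{23}(BC_2)$ is a $2$-group. By \cite{ABP} the spectrum
$MSpin$ splits $2$-locally into suspensions of $H\F_2$ and connective covers
$ko\langle n\rangle$, and the projections to the latter lift products $\pi^J$ of
$KO$-Pontrjagin classes. Multiplication by $2$ on $ko\langle n\rangle$ factors
through $ku\langle n\rangle$. The map $ku\langle n\rangle_{23}(BC_2)\to
K_{23}(BC_2)$ is injective, since the reduced Atiyah--Hirzebruch spectral sequences
are concentrated in odd degrees. So it suffices to show that the sphere bundle,
twisted by $\pi^J$, vanishes in $K_{23}(BC_2)$. Consider the exact sequence
\[
R(C_2)=K^{C_2}_{24}(*)\to K_{24}^{C_2}(*,EC_2)=\Z[\tfrac12]\to K_{23}(BC_2)\ .
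\]
The first map is evaluation at the generator. The twisted disc bundle defines an
element of the middle group, which by localisation is its contribution to the
Lefschetz formula. By assumption this is an integer.
\end{proof}

\begin{prop}\label{inv}
We have $z_2\in\cA_2$.
\end{prop}
\begin{proof}
Write $\phi(y)=\sum_{k\equiv1\,(4)}\mu_k(e^{ky/2}-e^{-ky/2})$ with
$\mu_k\in\Z[[\beta]]$, and put $m_i=\sum_kk^i\mu_k$. Then $m_1=1$, and
\[
\phi(y)=y+\frac{m_3}{24}y^3+\dots\ ,\qquad
\phi(y+\pi i)=2i\Big(m_0+\frac{m_2}{8}y^2+\dots\Big)\ .
\]
Put $n_i=\sum_ll^i\mu_{1+4l}$ and
\[
k_2=n_0n_2-n_1^2\ ,\qquad k_3=n_0^2n_3-3n_0n_1n_2+2n_1^3\ .
\]
The element $m_0=n_0=1-4n_1$ is a unit of $\Z[[\beta]]$. Substituting $k=1+4l$
gives
\[
m_0m_2-1=16k_2\ ,\qquad m_0^2m_3-3m_0m_2+2=64k_3\ .
\]
Since $n_1\equiv n_2\equiv n_3$ modulo $2$, we have
$k_2\equiv n_1+n_1^2\equiv k_3$ modulo $2$.

We use the following data, with suitable lifts.
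\begin{itemize}
\item $P_d$ is $\R^d$ over a point, for $d=8,12$. Its value is $(2m_0)^{-d/2}$. The
datum $16P_8$ closes, because $\Omega_7^{Spin}(BC_2)$ has order dividing $16$ by
the Atiyah--Hirzebruch spectral sequence.
\item $F$ is the normal bundle of $\C P^2\subset\R^{12}$. From $p_1(\C P^2)=3$ we
get the value $-(2m_0)^{-6}w$, where $w:=\frac12m_0(3m_2-m_0m_3)=1-32k_3$.
\item $H$ is the fixed datum of the involution of $\mathbb HP^2$ with fixed set
$S^4\sqcup\{*\}$. The two components contribute $\pm m_2/(16m_0^3)$ and
$\pm1/(16m_0^4)$. These cancel at $\beta=0$, since $\mathbb HP^2$ has an invariant
metric of positive scalar curvature. So the value is $\pm k_2/m_0^4$.
\end{itemize}
The datum $\xi:=2(P_{12}+F)$ has value $k_3/m_0^6$. Therefore
\[
\delta:=2(P_{12}+F)^2-8P_8H^2
\]
has the value $(k_3^2-k_2^2)/(2m_0^{12})$, which is integral. By Lemma \ref{close}
the datum $\xi^2=2\delta+16P_8H^2$ closes. We get a closed spin $C_2$-manifold $Z$
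of dimension $24$ whose tangent bundle is trivial along the fixed set.

Now specialise to $\phi=\vartheta/\eta^2$. Then $m_0=\eta_2^2/\eta^4$. The number
$w$ is $12m_0^2$ times the coefficient of $y^2$ in
$\log(y\phi(y+\pi i)/\phi(y))$. The product formula gives
\begin{equation}\label{w}
w=m_0^2\big(2E_2(2\tau)-E_2(\tau)\big)=1+32\,\eta_4^8/\eta^8\ .
\end{equation}
The second equality is the identity
$2E_2(2\tau)-E_2(\tau)=(\eta^8+32\eta_4^8)/\eta_2^4$ in the two-dimensional space
of forms of weight two for $\Gamma_0(4)$. Hence
$\Phi(Z)(c)=\eta^{-24}\big(2(2m_0)^{-6}(1-w)\big)^2=z_2$.
\end{proof}

\subsection{Orders prime to $p$}

We fix a prime $p$ and a polynomial $h\in\Zp[j]$ which represents the Hasse
invariant:
\[
h:=j^{p-1}\quad(p=2,3)\ ,\qquad h:=E_{p-1}^{12}/\Delta^{p-1}\quad(p\ge5)\ .
\]
Then $h$ is invertible in $\Zp((q))$, and $h\equiv\Delta^{1-p}$ modulo $p$.

Let $n$ be prime to $p$. The group $\Gamma:=(\Z/n)^\times/\pm1$ acts on $B_n$ by
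the $\sigma_d$. Put $D:=C_n\rtimes\{\pm1\}$ if $p=2$ and $n\ge3$, and $D:=C_n$
otherwise.

\begin{prop}\label{tame}
\begin{enumerate}
\item The ring $B_n$ is smooth over $\Zp$, and it consists of the values $x(c)$
with $x\in\cW(D)_{(p)}$.
\item Consider a homomorphism $B_n\to\bar\F_p$ which does not annihilate $h$. Its
stabiliser in $\Gamma$ has order prime to $p$, and it is trivial if $p=2$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $A\subset B_n$ be the ring of values. It contains $j$, and this settles $n=1$.
Consider monomials $\prod\vartheta_a^{k_a}$ with $n\nmid a$, such that
$12\mid\sum k_a$ and $2\mid\sum ak_a$. Suppose first that all $k_a\ge0$. Take the
sum of the plane representations of $D$ of weight $a$, with multiplicities $k_a$.
It is spin. For cyclic $D$ its determinant is a square, and for dihedral $D$ its
restriction to a Sylow $2$-subgroup is a multiple of $4\R[C_2]$. Lemma \ref{euler},
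with $X$ a point, shows that the monomial lies in $A$.

The product expansions at the cusps show that $\vartheta_a^{\pm12}$ is integral
over $\Zp[j]$. Hence $\vartheta_a^{-12}\in\Zp[j][\vartheta_a^{12}]$, and the
monomials with arbitrary integer exponents lie in $A$ as well.

Let $n\ge4$. An elliptic curve with a point of order $n$ has a unique Tate normal
form $Y^2+(1-r_2)XY-r_1Y=X^3-r_1X^2$ with the point at the origin. Let $r_3$ be its
discriminant. Then $r_1,r_2,r_3^{-1}$ generate the coordinate ring $A_1$ of the
modular curve $Y_1(n)$ over $\Zp$. This curve is smooth, has geometrically
connected fibres, and is finite over the $j$-line \cite{KM}. The division
polynomials take the values $\psi_2=-r_1$, $\psi_3=-r_1^3$, $\psi_4=r_1^5r_2$ at
the origin. Up to sign and scaling of the differential they are
$\eta^{2(k^2-1)}\vartheta_k/\vartheta_1^{k^2}$. Therefore
\[
r_1=\pm\frac{\vartheta_1^5\vartheta_3^3}{\vartheta_2^8}\ ,\qquad
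r_2=\pm\frac{\vartheta_1^4\vartheta_4}{\vartheta_2^5}\ ,\qquad
r_3=\Big(\frac{\vartheta_1^3\vartheta_3}{\vartheta_2^3}\Big)^{12}\ ,
\]
where $r_2=0$ for $n=4$. So $A_1\subset A$.

By (\ref{trafo}) the unit $u:=\vartheta_1\vartheta_3/\vartheta_2^2\in A$ transforms
under $\Gamma_1(n)$ by the character $e^{-2\pi ic_\gamma/n^2}$. This character has
order $n$ and kernel $\Gamma_1(n)\cap\Gamma_0(n^2)$. So $A_1[u]$ spans all modular
functions for this kernel over $\C$, and hence it spans $M_n$ over $\Q$. In the
same way $u^{\pm n}\in A_1\otimes\Q$, and so $u^n$ is a unit of the normal ring
$A_1$. Thus $A_1[u]$ is \'etale over $A_1$. It is therefore smooth and normal, and
it equals $B_n$.

Let $n=2$. The function $w$ of (\ref{w}) is a Hauptmodul for $\Gamma_0(4)$. With
$t=(\eta/\eta_2)^{24}$ we have $w^2=1+64/t$ and $j=(t+256)^3/t^2$. Hence
$B_2=\Zp[w,(w^2-1)^{-1}]$. We have $t^{\pm1}\in A$ since
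$\vartheta_1^{12}=2^{12}/t$. By Proposition \ref{inv} and Lemma \ref{top} the
element $2^{10}z_2=t(w-1)^2=2t+64-2tw$ lies in $A$. So $w\in A$.

Let $n=3$. The function $w'=1+9\eta_9^3/\eta^3$ is a Hauptmodul for $\Gamma_0(9)$.
With $t=(\eta/\eta_3)^{12}$ we have $w'^3=1+27/t$ and $j=(t+27)(t+243)^3/t^3$.
Hence $B_3=\Zp[w',(w'^3-1)^{-1}]$. Again $t^{\pm1}\in A$, since
$\vartheta_1^{12}=3^6/t$. Let $c$ act trivially on $\C P^1$ and by $\zeta_3^2$ on
$E=T\C P^1$, and let $-1\in D$ act by complex conjugation on both. Then $T\C P^1-E$
is spin, because it vanishes over a Sylow $2$-subgroup. We get
$\Phi(\C P^1,E)(c)=2\vartheta'(4\pi i/3)/\eta^2=-w'$. This proves the first
assertion.

For the second we can assume $n\ge4$. The automorphism $\sigma_d$ acts on $Y_1(n)$
by multiplying the point by $d$. So the stabiliser is a subquotient of the
automorphism group of an elliptic curve modulo $\pm1$. This group has order at most
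$3$ if $p\ge5$. It is trivial if $p\le3$ and $j\ne0$.
\end{proof}

\begin{prop}\label{galois}
Let $G=C_n\rtimes P$ with a $p$-group $P$, and let $P_0\subset P$ be the
centraliser of $C_n$. Every $b\in B_n$ with rational coefficients is the value at
$c$ of an element of $\cW(G/P_0)_{(p)}$.
\end{prop}
\begin{proof}
Let $W$ be the image of $P$ in $\Gamma$. The kernel of $G/P_0\to W$ is a subgroup
of $D$. For $I\subset W$ take the norm from this kernel to the preimage of $I$, and
then induce to $G/P_0$. By Proposition \ref{tame} and (\ref{norm}) we obtain all
the values $\Tr_I^W\Nm_I(a)$ with $a\in B_n$. Here $\Nm_I(a)$ is the product of the
$I$-conjugates of $a$. We show that these values span $B_n^W$ over $\Zp[j]$.

After inverting $p$ the traces with $I=1$ suffice. So we complete at a maximal
ideal of $\Zp[j]$ containing $p$. Then $B_n$ becomes a product of rings $O[[s]]$,
with $O$ unramified over $\Z_p$. Let $I$ be the inertia group of one factor. It
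acts faithfully and $O$-linearly. Modulo $p$ the element $\Nm_I(s)$ is $s^{|I|}$
times a unit. So $O[[s]]$ is free of rank $|I|$ over the normal ring
$O[[\Nm_Is]]$, which is therefore the ring of invariants.

This ring is topologically spanned over $\Z_p$ by the norms
$\Nm_I(\omega s^k)=\omega^{|I|}(\Nm_Is)^k$, where $\omega$ runs through the
Teichm\"uller representatives. The decomposition group modulo $I$ acts freely on
its residue field, so the trace to the invariants of the decomposition group is
surjective. Finally, we can approximate $\omega s^k$ in the given factor and $0$ in
the others by an element of $B_n$. So the span is dense in the completion of the
finite module $B_n^W$, and the claim follows.
\end{proof}

\subsection{Small series are genera}

\begin{prop}\label{small}
For every $G$ and $p$ there is an integer $k$ with the following property. Let $f$
be a class function on $G$ such that $f(g)\in p^kB_N$ and $f(g^d)=\sigma_df(g)$,
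for all $g$ of order $N$ and all $d$ prime to $N$. Then $f\in\cW(G)_{(p)}$.
\end{prop}
\begin{proof}
We first show that $p^kB_N\subset(\cA_N)_{(p)}$ for large $k$. Proposition
\ref{tame}, applied at a prime not dividing $N$, gives $\cA_N\otimes\Q=M_N$. The
integral closure $B'$ of $\Zp[j]$ in $M_N$ is a finite module. So
$p^{k_1}B'\subset(\cA_N)_{(p)}$ for some $k_1$.

Let $L=p^r$ be the $p$-part of $N$. Put $\omega=1$ if $r=0$. Otherwise put
$\omega=z_L^{-1}$ for odd $p$, and $\omega=(z_2y_L)^{-1}$ for $p=2$. By Lemma
\ref{proj} and Proposition \ref{inv} there is a $k_2$ such that
$p^{k_2}\omega^{-m}\in(\cA_N)_{(p)}$ for all $m\ge0$. Let $v=v_p(c_\gamma)$. By
(Q2) the $p$-adic orders of $z_L^{-1}\circ\gamma$, $z_2^{-1}\circ\gamma$ and
$y_L^{-1}\circ\gamma$ are, respectively,
\[
36(2r-v)_+-48(r-v)_+\ ,\qquad8(2-v)_+-12(1-v)_+\ ,\qquad
12L\min\big(v,(2r-v)_+\big)-24\delta_{v,r}\ .
\]
So $\omega\circ\gamma$ has positive order for $v<2r$, and order zero for $v\ge2r$.
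By (Q1), for $b\in B_N$ and large $m$ we have $b\omega^m\in B'$. Hence
$p^{k_1+k_2}b\in(\cA_N)_{(p)}$.

Now let $g\in G$ have order $N$, and let $m$ be the index of $\langle g\rangle$ in
its normaliser. If $k$ is large, Lemma \ref{top} gives an
$x\in\cW(\langle g\rangle)_{(p)}$ which is supported on the generators and has
$x(g)=f(g)/m$. Then $\Ind x$ agrees with $f$ on the generators of the conjugates of
$\langle g\rangle$ and vanishes elsewhere. Sum over the conjugacy classes of cyclic
subgroups.
\end{proof}

\section{$p$-adic approximation}\label{app}

\subsection{Dividing by the Hasse invariant}

Consider the class functions on $G$ with values in the $p$-adic completion of
$\Zp[\zeta_{|G|}]((q))$. Let $\widehat\cW(G)$ be the $p$-adic closure of
$\cW(G)_{(p)}$ in this ring, and put
\[
\cJ(G):=\{x\mid h^{-k}x\in\widehat\cW(G)\text{ for all }k\ge0\}\ .
\]
This is a closed ideal of $\widehat\cW(G)$ which is stable under $h^{-1}$. These
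ideals are preserved by induction and pull-back.

\begin{lem}\label{hasse}
Let $A\subset G$ be a normal subgroup of order $p$, and let $\pi:G\to\bar G$ be a
surjection onto a $p$-group which is injective on $A$. Let $X$ be as in Lemma
\ref{support}, of dimension divisible by $24$. Then $\Phi(X)\in\cJ(G)$.
\end{lem}
\begin{proof}
Modulo $p$ we have $z_p\equiv h^{-(3p-1)}$ for odd $p$, and $z_2\equiv h^{-1}$ for
$p=2$. By Lemma \ref{proj} and Proposition \ref{inv} there is therefore a spin
$A$-manifold $Z$, as in the definition of $\cA_p$, whose value $z$ at a generator
has integer coefficients and satisfies $z\equiv h^{-b}$ for some $b\ge1$.

Put $Y=\pi^*\Nm_A^{\bar G}Z$ and $m=[\bar G:A]$. Then $Y^A=(Z^A)^m$. So
$\Phi(X)\Phi(Y)^l\in\cW(G)$ for all $l$ by Lemma \ref{support}. If
$\Phi(X)(g)\ne0$, then $A\subset\langle g\rangle$. In this case (\ref{norm}) gives
$\Phi(Y)(g)=z(d\tau)^{m/d}$ for a power $d$ of $p$, and this is congruent to
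$h^{-bm}$. Consequently
\[
h^{-k}\Phi(X)=\lim_{l\to\infty}h^{bmp^l-k}\,\Phi(Y)^{p^l}\,\Phi(X)
\in\widehat\cW(G)\ .\qedhere
\]
\end{proof}

\begin{kor}\label{perm}
Every virtual permutation character of degree zero of a $p$-group $P$ lies in
$\cJ(P)$.
\end{kor}
\begin{proof}
Lemma \ref{hasse} applies to the virtual $C_p$-set $[C_p]-p$. Join a subgroup
$K\subset P$ to $P$ by a chain of subgroups, each normal of index $p$ in the next.
This writes $[P/K]-[P:K]$ as a combination of characters induced from pull-backs of
$[C_p]-p$.
\end{proof}

Until the end of Subsection \ref{const} let $G=C\rtimes P$, where
$C=\langle c\rangle$ has order $n$ prime to $p$ and $P$ is a $p$-group. Let
$P_0\subset P$ be the centraliser of $C$. Let $\epsilon$ be the characteristic
function of the set of elements $c^iu$, where $c^i$ generates $C$ and $u\in P_0$.
By Dress's description of the idempotents of the $p$-local Burnside ring
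\cite{Dre,tD}, the function $1-\epsilon$ is a $\Zp$-combination of permutation
characters $[G/K]$ with $C\not\subset K$. In particular
$\epsilon\in\cW(G)_{(p)}$. Proposition \ref{galois} shows that
\begin{equation}\label{scalar}
b\,\epsilon\in\cW(G)_{(p)}\qquad\text{for all $b\in B_n$ with rational
coefficients.}
\end{equation}

\begin{lem}\label{serre}
Let $m\in\Zp((q))$ be a modular function for $\Gamma_0(n^2p^s)$. Then
$m\,\epsilon\cJ(G)\subset\epsilon\cJ(G)$.
\end{lem}
\proof
We use Serre's argument \cite{Ser}. Let $t=(\eta/\eta_{p^s})^{24}$, which is
congruent to a power of $h$. Let $m_1$ be the trace of $mt^k$ from
$\Gamma_0(n^2p^s)$ to $\Gamma_0(n^2)$. It has rational coefficients. A matrix
$\gamma$ in a non-trivial coset has $v_p(c_\gamma)<s$, so $t\circ\gamma$ is
divisible by $p$ by (Q2). By (Q1) we get $m_1\in B_n$ and $m_1\equiv mt^k$ modulo
$p$ for large $k$. Thus $m=h^{-l}(m_1+pm')$ for some $l$, where $m'$ satisfies the
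same assumptions as $m$. Iterate, and use (\ref{scalar}).
\qed

\subsection{Constant series}\label{const}

Let $\cL\subset\epsilon RO(G)_{(p)}$ be the submodule of elements which vanish on
$C$. It is a direct summand of $RO(G)_{(p)}$.

\begin{prop}\label{constant}
Every $\chi\in\cL$ with rational values lies in $\cJ(G)$.
\end{prop}

We use the following facts about a $p$-group. Every rational representation is a
virtual permutation representation \cite{Rit,Seg}. The rational Schur index of an
irreducible character is $1$, except that it is $2$ for the quaternionic characters
of $2$-groups \cite{Roq}. So a rational-valued virtual character is a virtual
permutation character if $p$ is odd, or if it lies in the real representation ring.
For $p=2$ and $n=1$ the proposition now follows from Corollary \ref{perm}.

\begin{proof}[Proof for odd $p$]
Since $\chi$ is rational-valued, we have $\chi(c^iu)=\chi(cu)$ for generators
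$c^i$. The multiplicities of the class function $u\mapsto\chi(cu)$ on $P_0$ lie in
$\Zp[\zeta_n]\cap\Q(\zeta_{|P|})=\Zp$. So this function is a $\Zp$-combination of
virtual permutation characters of degree zero. By Corollary \ref{perm} we get
$\Res\chi\in\cJ(C\times P_0)$.

The group $W=P/P_0$ embeds into $\Gamma$. By Proposition \ref{tame} it acts freely
on the geometric points of $(B_n/p)[h^{-1}]$, so the trace onto the invariants is
surjective. Choose $b\in B_n$ and $k$ with $\Tr_W(b)\equiv h^k$ modulo $p$. Choose
$x\in\cW(C\times P_0)_{(p)}$, pulled back from $C$, with $x(c)=b$. The class
function $v:=h^{-k}\epsilon\Ind x$ preserves $\cJ(G)$ and is congruent to
$\epsilon$ modulo $p$. Moreover $v\chi=h^{-k}\Ind(x\Res\chi)\in\cJ(G)$. Hence
$\chi=\sum_{l\ge0}(1-v)^lv\chi\in\cJ(G)$.
\end{proof}

It remains to treat $p=2$ and $n\ge3$, where permutation characters do not suffice.
We can assume $P\ne1$. Let $\cB$ be the ring of modular functions for
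$\Gamma_1(|G|^2)$ with coefficients in $\Z_{(2)}$. Let $\cB_0\subset\cB$ be the
subring of modular functions for $\Gamma_0(|G|^2)$. The function
$t=(\eta/\eta_{|P|^2})^{24}$ is a unit of $\cB_0$. By (Q1) and (Q2), every element
of $\cB$ becomes integral over $\Z_{(2)}[j]$ after multiplication by a power of
$t$. So $\cB$ is integral over $\cB_0$, and $\cB_0$ is a finitely generated
$\Z_{(2)}$-algebra.

Multiplicities are linear combinations of character values. Hence
$\cW(H)\subset RO(H)\otimes\cB$ for every subquotient $H$ of $G$. A homomorphism
$\fp:\cB\to\bar\F_2$ thus induces ring homomorphisms
$\fp:\cW(H)_{(2)}\to RO(H)\otimes\bar\F_2$ which commute with induction and
pull-back. Put
\[
\cJ_0:=\cJ(G)\cap\cW(G)_{(2)}\cap(\cL\otimes\cB)\ .
\]

\begin{lem}\label{span}
For every $\fp$ the set $\fp(\cJ_0)$ spans $\cL\otimes\bar\F_2$.
\end{lem}
\begin{proof}
We first consider a subquotient $H$ of $G$ with a faithful representation
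$\rho:H\to O(2)$. Assume that its group of rotations is $C'\times C_m$, where
$C'=\langle c'\rangle$ has odd order $n'\ge3$ and $m$ is a power of $2$. Let
$\rho_0$ and $\rho_1$ be the plane representations which are trivial on $C_m$ and
on $C'$, respectively, and which agree with $\rho$ on the other factor and on one
reflection, if there is any. Let $\epsilon'$ be the idempotent for $C'$, and put
$O=\Z_{(2)}[\zeta_{n'}]$.

Restricting characters to $c'C_m$ identifies $\epsilon'RO(H)_{(2)}$ with the
subring of $O[T]/(T^m-1)$ fixed by complex conjugation. Indeed, conjugation acts
freely on the homomorphisms $\iota:O\to\bar\F_2$, so this subring is spanned by the
characters $\zeta_{n'}^aT^b+\zeta_{n'}^{-a}T^{-b}$. It follows that
\begin{equation}\label{factors}
\epsilon'RO(H)\otimes\bar\F_2\cong\prod_{\iota/\pm}\bar\F_2[T]/(T-1)^m\ .
\end{equation}

Modulo $2$ the series $j^{-1}$ and $\Delta$ are congruent to the unit
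$(\eta_2/\eta)^{24}$ of $\cB$. In particular $\fp(j)\ne0$. By the second part of
Proposition \ref{tame}, the homomorphisms
$\iota\otimes\fp:B_{n'}\subset O\otimes\cB\to\bar\F_2$ are therefore distinct for
distinct factors. Distinct homomorphisms are linearly independent. By the first
part of that proposition we obtain:
\begin{itemize}
\item[(a)] The reductions of the elements $a\in\cW(H/C_m)_{(2)}$ span the subring
of (\ref{factors}) which is constant in $T$. This subring contains
$\epsilon'\rho_0$.
\end{itemize}

Let $m\ge2$. The representation $\rho_1\oplus11\rho$ is spin, since it restricts to
$12\rho$ on a Sylow $2$-subgroup. Put $s:=\Phi(*,\rho_1\oplus11\rho)\in\cW(H)$. Let
$A\subset C_m$ have order $2$. Every subgroup not containing $A$ fixes a non-zero
vector of $\rho_1$. By Lemma \ref{euler}, and by Lemma \ref{hasse} with
$\bar G=H/C'$, we have $s\in\cJ(H)$.

Modulo $2$ and $(T-1)^2$ the product formula for $\vartheta$ gives
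$s\equiv s_1(T-1)$. Here $s_1$ is a root of unity times $\eta^2\vartheta_1^{11}$,
and $\vartheta_1$ refers to the order $n'$. The ring $(O\otimes\cB)/2$ embeds into
$(O/2)((q))$. In it $s_1^{12}$ is a unit, because $\Delta$ and $\vartheta_1^{12}$
are. So $\fp(s)$ generates the ideal $(T-1)$ in each factor of (\ref{factors}). We
obtain:
\begin{itemize}
\item[(b)] The reductions of the elements $as^k\in\cJ(H)$, with $a$ as in (a) and
$k\ge1$, span the ideal $(T-1)$. This ideal contains $\epsilon'(\rho-\rho_0)$.
\end{itemize}
For $m=1$ we simply have $\rho=\rho_0$.

We return to $G$. The character of $\R[G/P]-1$ equals $-1$ on the support of
$\epsilon$. So $\epsilon RO(G)_{(2)}$ is spanned by the elements $\epsilon V$,
where $V$ is irreducible and $V^C=0$. The group $G$ is supersolvable. By the
theorem of Borel and Serre \cite{BS} its image in $O(V)$ normalises a maximal
torus. Hence $V=\Ind_H^G\rho$ for a real representation $\rho$ of dimension at most
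two. If $\epsilon V\ne0$, then $C\subset H$, and $\rho(H)$ is a group of the kind
just considered.

The group $H\cap P_0$ acts by rotations of $2$-power order. So $\rho_0$, and the
elements $a$ in (a), extend to $K:=HP_0$ with $P_0$ acting trivially. The map
$x\mapsto\bar x$ given by $\bar x(c^iu):=x(c^i)$ sends $\epsilon V$ to
$[K:H]\,\epsilon\Ind_K^G\rho_0$. It is therefore a projection of
$\epsilon RO(G)_{(2)}$, and its kernel is $\cL$. So $\cL$ is spanned by the
elements
\[
\epsilon V-\overline{\epsilon V}=\epsilon\Ind_H^G(\rho-\rho_0)
+\epsilon\Ind_K^G\big(\rho_0\cdot([K/H]-[K:H])\big)\ .
\]
The first summand lies in the span of $\fp(\cJ_0)$ by (b). The second does by (a)
and Corollary \ref{perm}, applied to the $2$-group $K/C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{constant} for $p=2$ and $n\ge3$]
Fix a basis of $\cL$, and let $r$ be its rank. For $x_1,\dots,x_r\in\cJ_0$ let
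$\delta\in\cB$ be their determinant. Let $\delta_i$ be the determinant obtained by
replacing $x_i$ with $\chi$. By Cramer's rule $\delta\chi=\sum_i\delta_ix_i$.

Let $\gamma\in\Gamma_0(|G|^2)$, and let $\psi$ be the automorphism of $\cL$ given
by $(\psi x)(g)=x(g^{d_\gamma})$. By Lemma \ref{mod} we have
$x_i\circ\gamma=\psi x_i$, and $\psi\chi=\chi$ by rationality. So $\gamma$
multiplies $\delta$ and all $\delta_i$ by $\det\psi=\pm1$. Therefore $\delta^2$ and
$\delta\delta_i$ lie in $\cB_0$. Lemma \ref{serre} shows that
\[
I:=\{m\in\cB_0\mid m\chi\in\cJ(G)\}
\]
is an ideal of $\cB_0$ which contains $\delta^2$.

Every maximal ideal of $\cB_0$ containing $2$ is the kernel of the restriction of
some $\fp$, because $\cB$ is integral over $\cB_0$. By Lemma \ref{span} we can
choose the $x_i$ such that $\fp(\delta)\ne0$. Hence $I$ contains an element of the
form $1-2m$. Then $\chi=\sum_l(2m)^l(1-2m)\chi\in\cJ(G)$.
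\end{proof}

\subsection{Proof of Theorem \ref{main}}

The third statement implies the second, and the second implies the first by Lemma
\ref{mod}.

We show that the first implies the second. It suffices to prove that
$f\in\cW(G)_{(p)}$ for every prime $p$. We fix $p$, allow $f\in RO(G)_{(p)}((q))$,
and argue by induction on $|G|$. By Solomon's theorem \cite{Sol} the trivial
character is a $\Zp$-combination of permutation characters $[G/H]$, where $H$ is a
semidirect product of a normal cyclic group of order prime to $p$ with a $p$-group.
Since $[G/H]f=\Ind\Res f$, we can assume that $G=C\rtimes P$ is itself of this
form. In the same way the induction hypothesis gives
$(1-\epsilon)f\in\cW(G)_{(p)}$. Furthermore $f(c)\epsilon\in\cW(G)_{(p)}$ by
(\ref{scalar}).

The remainder $f':=\epsilon f-f(c)\epsilon$ still satisfies the first statement,
and its coefficients are rational-valued elements of $\cL$. Choose a $\Zp$-basis
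$(\chi_i)$ of the module of such elements, and write $f'=\sum_im_i\chi_i$ with
$m_i\in\Zp((q))$. Each $m_i$ is a rational linear combination of values of $f'$. So
it is a modular function for $\Gamma_0(|G|^2)$. Proposition \ref{constant} and
Lemma \ref{serre} give
\[
f'\in\cJ(G)\subset\widehat\cW(G)\ .
\]
Hence there is an $x\in\cW(G)_{(p)}$ such that all values of $f'-x$ are divisible
by the power of $p$ in Proposition \ref{small}. By Lemma \ref{mod} that proposition
applies to $f'-x$. So $f'$, and with it $f$, lies in $\cW(G)_{(p)}$.

Finally assume that $f=\Phi(X)$, where we can take $X$ to be non-empty. The
manifold $X\times U_1$ has the same genus, and its points with trivial isotropy
group are dense. We join its components by equivariant $0$-surgeries along free
orbits. This changes neither the equivariant spin bordism class nor the vanishing
of $p_1$. The result is connected, and the action on it is faithful. Products with
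powers of $M_0$ give all larger dimensions divisible by $24$. \qed

\end{document}
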